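# Frontier estimation and the failure of the smoothed bootstrap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the smoothed bootstrap of Simar and Wilson, the usual tool of inference for the free disposal hull (FDH) and data envelopment analysis (DEA) estimators of a production frontier. We prove that it is inconsistent, for every number of inputs, every tail index and every estimate of the distribution of inefficiency. When that distribution is estimated correctly, we identify the limiting coverage of the bootstrap intervals. As the number of inputs grows, the limiting coverage of a nominal 95% interval tends to 0 for FDH and to 67.3% for DEA. The bootstrap also removes only a fixed fraction of the bias, which invalidates the double bootstrap for second-stage DEA regressions with three or more inputs. A universal change of the nominal levels gives asymptotically exact pointwise intervals.

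## 1. Introduction

The efficiency of a firm is judged by comparing its output with the most that its inputs could produce. This maximum, the production frontier, has to be estimated. Any conclusion about efficiency therefore needs a reliable measure of sampling error.

Let $x\in\mathbb R^p_+$ be a vector of inputs and $\varphi(x)$ the largest attainable output. From a sample of firms $(X_i,Y_i)$, $i\le n$, the FDH estimator and the variable-returns DEA estimator are, respectively,
$$
\hat\varphi(x)=\max\{Y_i: X_i\le x\},\qquad
\hat\varphi(x)=\max\Big\{\sum w_iY_i:\ \sum w_iX_i\le x,\ w_i\ge0,\ \sum w_i=1\Big\},
$$
with $\max\emptyset=0$. Park *et al.* [16] found the Weibull limit of the FDH estimator when the joint density jumps at the frontier. Daouia *et al.* [6] placed this result in extreme value theory. In particular, they obtained the rate $n^{-1/(\beta+p+1)}$ when the density behaves like the power $\beta>-1$ of the distance to the frontier. For DEA with $\beta=0$, the limit law is in [7, 12].

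These laws contain constants that are hard to estimate, and applied work relies largely on the bootstrap of Simar and Wilson [19, 20, 21]. One draws inefficiencies $U_i^*$ from a smooth estimate of their distribution, sets
$$
Y_i^*=\hat\varphi(X_i)(1-U_i^*),\tag{1.1}
$$
and computes $\hat\varphi^*$ from the pairs $(X_i,Y_i^*)$. The conditional law of $\hat\varphi-\hat\varphi^*$ is then used in place of the law of $\varphi-\hat\varphi$. The same step supplies the bias correction in the double bootstrap of [22], a standard method for regressing efficiency on environmental variables; see [1].

Kneip *et al.* [12] pointed out that this bootstrap had not been proved consistent. They proved the consistency of two other methods: subsampling, and a bootstrap that also smooths the frontier. Jeong and Simar [11] obtained related results for FDH. To our knowledge, the question has remained open for (1.1) itself. A warning comes from monotone density estimation, where Sen *et al.* [18] argued, partly from numerical evidence, that resampling from the Grenander estimator fails.

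We answer the question in the negative, for both estimators and for all $\beta>-1$. First, no choice of the resampling distribution makes (1.1) consistent. Second, we determine the limiting coverage when that distribution is estimated correctly, and show that the error can be large. Third, we show that the bias is always underestimated on average, and derive the consequence for second-stage regressions. Finally, we repair the pointwise intervals without smoothing the frontier or choosing a subsample size.

Section 2 states these results. Section 3 evaluates the errors in the simplest case, and Section 4 concludes. The proofs are in the Appendix.

## 2. The main results

Let $(X_i,Z_i,U_i)$ be i.i.d., with $U_i\in(0,1)$ and $Y_i=\varphi(X_i)(1-U_i)$. The environmental variables $Z_i$ may be absent. We write $\alpha=\beta+1>0$ and assume the following throughout.

**(A1)** $X$ has a continuous positive density $f$ on a compact box $\mathcal X$. On $\mathcal X$, the function $\varphi$ is positive and $C^1$, with positive partial derivatives. For DEA, it is also $C^2$ with negative definite Hessian.

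**(A2)** $\mathbb P(U\le u\mid X,Z)=\ell(X,Z)u^\alpha\{1+o(1)\}$ uniformly as $u\downarrow0$. The function $\ell$ is bounded away from $0$ and $\infty$, and $\bar\ell(x)=\mathbb E[\ell(X,Z)\mid X=x]$ is continuous.

Put $\tau=1$ for FDH and $\tau=1/2$ for DEA, and let
$$
\rho=\tau p+\alpha,\qquad \varepsilon_n=n^{-1/\rho}.
$$
For FDH, $\rho$ is the tail index of [6]. Given the data, the $U_i^*$ in (1.1) are independent, with data-dependent laws $Q_{n,i}$ on $[0,1]$. We write $\mathbb P^*$ and $\mathbb E^*$ for probability and expectation given the data. At an interior point $x$ of $\mathcal X$, let
$$
T_n=\varphi(x)-\hat\varphi(x),\qquad T_n^*=\hat\varphi(x)-\hat\varphi^*(x).
$$
The bootstrap is *consistent at $x$* if $\sup_t|\mathbb P^*(T_n^*\le t)-\mathbb P(T_n\le t)|\to0$ in probability. Statements about an efficiency score $\varphi(x)/y$ follow on dividing by $y$.

### 2.1. Inconsistency for every resampling distribution

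The algorithm of [19] is homogeneous: all firms share one resampling law.

**Theorem 2.1.** *Let $Q_{n,i}=Q_n$, where $Q_n$ depends on the data in an arbitrary way. For both FDH and DEA, the bootstrap is consistent at no more than one interior point of $\mathcal X$.*

**Remark 2.1.** The theorem holds even when $U$ is independent of $X$ and its law is known. No kernel or bandwidth can therefore help. The cause is that $\hat\varphi$ has flat pieces of random size, on exactly the scale that determines $T_n^*$.

### 2.2. Asymptotic coverage

From now on, the resampling laws may differ between firms, and we suppose that they have the correct tail.

**(B)** For each $u>0$,
$$
\max_i\big|\varepsilon_n^{-\alpha}Q_{n,i}[0,\varepsilon_nu]-\ell(X_i,Z_i)u^\alpha\big|\xrightarrow{p}0 .
$$
Moreover, for some $c>0$, the event $\Omega_n=\{Q_{n,i}[0,u]\ge cu^\alpha\text{ for all }i\text{ and }u\in[\varepsilon_n,1]\}$ has probability tending to one.

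The true conditional laws satisfy (B). So do the estimates in Corollary 2.1 and Section 2.6.

The limit is built from Poisson processes of a type familiar in stochastic geometry [8, 17]. For DEA, let $\chi(v)=|v|^2$. For FDH, let $\chi(v)=|v|_1$ if $v\le0$, and $\chi(v)=\infty$ otherwise. Define the caps
$$
K(a,t)=\{(v,u)\in\mathbb R^p\times\mathbb R_+:\chi(v-a)+u\le t\}.
$$
Let $\mu=\kappa\,dv\,d(u^\alpha)$, with $\kappa$ chosen so that $\mu(K(a,t))=t^\rho$. For a configuration $\omega=\{(v_j,u_j)\}$, put
$$
\mathcal D(\omega;v)=\inf_w\sum_jw_j\{\chi(v_j-v)+u_j\}.
$$
The infimum is over the weights *admissible at $v$*. These are all probability weights for FDH, and those with $\sum w_jv_j=v$ for DEA.

Let $\eta$ and $\eta^*=\{(v_j^*,u_j^*)\}$ be independent Poisson processes with intensity $\mu$, and define
$$
D(v)=\mathcal D(\eta;v),\qquad D=D(0),\qquad D_2=\mathcal D\big(\{(v_j^*,u_j^*+D(v_j^*))\};0\big).
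$$
Let $H$ be the distribution function of
$$
V=\mathbb P(D_2\ge2D\mid\eta).
$$
It depends only on $p$, $\beta$ and the choice between FDH and DEA.

For the scale, let $A=\operatorname{diag}(1/\partial_k\varphi(x))$ for FDH and $A=(-\nabla^2\varphi(x)/2)^{-1/2}$ for DEA. Put
$$
s(x)=\Big\{\frac{\kappa\,\varphi(x)^\alpha}{f(x)\bar\ell(x)\det A}\Big\}^{1/\rho},\qquad b_n=s(x)\varepsilon_n .
$$
Finally, let $q^*$ be the conditional quantile function of $T_n^*$. For $0<\gamma_1<\gamma_2<1$, set
$$
I_n(\gamma_1,\gamma_2)=[\hat\varphi(x)+q^*(1-\gamma_2),\ \hat\varphi(x)+q^*(1-\gamma_1)].
$$
The interval of nominal level $1-\gamma$ in [20, 21] is $I_n(\gamma/2,1-\gamma/2)$.

**Theorem 2.2.** *Assume (B), and let $x$ be interior to $\mathcal X$.*

*(i) $(T_n,T_n^*)/b_n\xrightarrow{d}(D,D_2-D)$.*

*(ii) $H$ is continuous, and $\mathbb P\{\varphi(x)\in I_n(\gamma_1,\gamma_2)\}\to H(\gamma_2)-H(\gamma_1)$.*

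*(iii) There is a constant $m>1$ such that $H(\gamma)\ge\gamma^{1/m+o(1)}$ as $\gamma\downarrow0$. When $\beta=0$, one can take $m=2^\rho-1$.*

**Remark 2.2.** Consistency would make $H$ uniform, so under (B) the bootstrap is inconsistent at every interior point. By (iii), in every dimension, the ratio of the limiting error probability to the nominal one tends to infinity as $\gamma\downarrow0$.

### 2.3. Coverage with many inputs

The next result concerns a fixed nominal level. Let $\Phi$ be the standard normal distribution function.

**Theorem 2.3.** *Fix $\beta>-1$ and $\gamma\in(0,1)$. As $p\to\infty$, the limiting coverage $H(1-\gamma/2)-H(\gamma/2)$ tends to*

*(i) $0$ for FDH;*

*(ii) $2\Phi(z/2)-1$ for DEA, where $z=\Phi^{-1}(1-\gamma/2)$.*

**Remark 2.3.** For $\gamma=0.05$, the limit in (ii) is $0.673$. The DEA interval has half the length that it needs. It is centred near the bias-corrected estimate
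$$
\tilde\varphi(x)=2\hat\varphi(x)-\mathbb E^*\hat\varphi^*(x),
$$
which doubles the fluctuation of $\hat\varphi(x)$, whereas its length allows for that fluctuation only once. Such a doubling is a known heuristic objection to bias correction; see [20].

### 2.4. Bias correction and second-stage regression

Define $\lambda=\mathbb E(D_2-D)/\mathbb ED$.

**Theorem 2.4.** *(i) For both estimators, every $p\ge1$ and every $\beta>-1$, we have $0<\lambda<1$.*

*(ii) Assume (B) and $\rho>1$. Let $g_i=g(X_i,Z_i,U_i)$, with $\mathbb E(|g_1|\mid X_1)$ bounded, and put $B_g=\mathbb ED\cdot\mathbb E[g_1s(X_1)]$. Then*
$$
\frac1{n\varepsilon_n}\sum_{i=1}^ng_i\,(\varphi-\hat\varphi)(X_i)\xrightarrow{p}B_g,\qquad
\frac1{n\varepsilon_n}\sum_{i=1}^ng_i\,(\varphi-\tilde\varphi)(X_i)\xrightarrow{p}(1-\lambda)B_g .
$$

**Remark 2.4.** The correction thus leaves the order of the bias unchanged. For $\beta=0$, the two limiting DEA envelopes can be read as the first two layers of convex hull peeling [3, 4]. The inequality $\lambda<1$ agrees with the excess of points on the first layer seen in the simulations of [3]. We do not use this connection.

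In the model of [22], the score $\delta=\varphi(X)/Y$, given $(X,Z)$, is $\mathcal N(Z'\theta,\sigma^2)$ truncated to $(1,\infty)$. Thus $\beta=0$. Algorithm 2 of that paper has four steps.

1. Fit the model by maximum likelihood to those scores $\hat\varphi(X_i)/Y_i$ that exceed one.
2. Use the fitted conditional laws of $U=1-1/\delta$ as the $Q_{n,i}$, and compute $\tilde\delta_i=\tilde\varphi(X_i)/Y_i$.
3. Fit the model to the $\tilde\delta_i$, obtaining $(\tilde\theta,\tilde\sigma)$.
4. Form intervals by a parametric bootstrap of this last regression.

Let $J$ be the Jacobian of $(\theta,\sigma)\mapsto\mathbb E_{\theta,\sigma}(\delta Z,\delta^2)$.

**Corollary 2.1.** *In this model, let $Z$ be bounded with $\mathbb EZZ'$ nonsingular. Let $p\ge3$ for DEA, or $p\ge2$ for FDH. Then*
$$
\varepsilon_n^{-1}\{(\tilde\theta,\tilde\sigma)-(\theta,\sigma)\}\xrightarrow{p}-(1-\lambda)\,\mathbb ED\;J^{-1}\,\mathbb E\Big[(\delta Z,2\delta^2)\frac{s(X)}{\varphi(X)}\Big]\ne0 .
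$$
*For every coordinate with a nonzero limit, the coverage of the interval tends to zero.*

*In particular, suppose that $Z=(1,Z^{(1)})$ and that $Z^{(1)}$ has no effect on efficiency. If $Z^{(1)}$ is correlated with $s(X)/\varphi(X)$, it is declared significant with probability tending to one.*

**Remark 2.5.** Kneip *et al.* [13] showed that the bias of uncorrected scores can dominate the sampling error of averages and second-stage estimates. They proposed a jackknife correction. The corollary shows that the bootstrap correction does not remove this problem, even in a correctly specified model.

### 2.5. Asymptotic confidence intervals

Since $H$ does not involve $f$, $\ell$ or $\varphi$, it can be tabulated once for each $(p,\beta)$. Correcting a bootstrap by the limit law of its $p$-value is a form of prepivoting [2, 5].

**Corollary 2.2.** *Assume (B). Choose $\gamma_1,\gamma_2$ with $H(\gamma_1)=\gamma/2$ and $H(\gamma_2)=1-\gamma/2$. Then $I_n(\gamma_1,\gamma_2)$ has limiting coverage $1-\gamma$ and length $O_p(\varepsilon_n)$. This remains true if $H$ is computed at a consistent estimate of $\beta$.*

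### 2.6. Examples

In both examples, there is no $Z$, and $U$ is independent of $X$ with distribution function $F$. Let $\hat F$ be the empirical distribution function of the $\hat U_i=1-Y_i/\hat\varphi(X_i)$.

**Example 2.1.** Let $\beta=0$, and let $Q_n$ be the law of $\min(1,|\hat U+h_nN|)$, where $\hat U\sim\hat F$ and $N$ is an independent standard normal variable. This is the reflected kernel estimate of [19], without its variance rescaling. It satisfies (B) if $h_n\to0$ and $h_n/\varepsilon_n\to\infty$.

**Example 2.2.** Let $\beta$ be unknown, with $\rho>1$ and $F(u)=\ell u^\alpha\{1+O(u^r)\}$ for some $r>0$. Put $u_n=\exp(-\sqrt{\log n})$ and
$$
\hat\alpha=\log_2\frac{\hat F(2u_n)}{\hat F(u_n)},\qquad Q_n[0,u]=\min\{1,\hat F(u_n)(u/u_n)^{\hat\alpha}\}\quad(u<1).
$$
Then $\hat\alpha$ is consistent and (B) holds. Corollary 2.2 therefore gives asymptotically exact FDH and DEA intervals when the tail index is unknown.

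## 3. The size of the errors in a simple case

Take FDH with $p=1$ and $\beta=0$, so that $\kappa=2$. Then $E=D^2$ is standard exponential. The optimal point of $\eta$ lies at $v=-DB$, where $B$ is uniform on $[0,1]$ and independent of $E$. We have
$$
-\log V=2\int_{v\le0}\{2D-|v|-D(v)\}_+\,dv\ \ge\ 2EB .
$$
Equality holds if $K(0,2D)$ contains no other point of $\eta$, an event of conditional probability $e^{-3E}$. A nominal 95% interval therefore misses with limiting probability at least
$$
\mathbb P(2EB>\log40)+\mathbb E\big[e^{-3E};\,2EB<\log(40/39)\big]\approx0.046+0.043 .
$$
Already with one input, its limiting coverage is below 92%.

The constant $\lambda$ is also explicit. In the coordinates $(|v|,|v|+u)$, the undominated points of $\eta\cap K(0,t)$ increase in both coordinates. Such sequences of length $j$ have volume $t^{2j}/\{j!(j+1)!\}$, because the number of possible orderings of their $2j$ coordinates is a Catalan number.

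The event $D_2>t$ requires $\eta$ to avoid the part of the cap not dominated by this sequence, and the bootstrap points to avoid the dominated part. Hence
$$
\mathbb P(D_2>t)=e^{-t^2}\sum_{j\ge0}\frac{(2t^2)^j}{j!(j+1)!},\qquad
\lambda=\sum_{j\ge1}\frac{(2j-1)!!}{j!(j+1)!}=0.905\ldots
$$
The bias estimate can thus look quite accurate while the intervals are invalid.

## 4. Concluding remarks

Smoothing the distribution of inefficiency does not make the bootstrap valid when the pseudo-data are generated under the FDH or DEA frontier. For pointwise inference, the same algorithm can be kept and its levels changed, as in Corollary 2.2. The consistent methods of [11, 12] and the extreme value intervals of [6] are not affected by our results. For second-stage regressions, the bias that remains after correction can produce spurious significance.

Some questions are left open. We treat a single output. Theorem 2.3 lets $n\to\infty$ before $p\to\infty$, and gives no rate in $p$. We have not tabulated $H$ or run Monte Carlo experiments, so we do not give the coverage of a 95% DEA interval for a particular small $p$.

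## Appendix: Proofs

The letters $c,C$ denote positive constants that may change from line to line. We use the Mecke formula [14]: for a Poisson process $\eta$ with intensity $\mu$ and any measurable $F\ge0$,
$$
\mathbb E\sum_{z_1,\dots,z_j\in\eta\text{ distinct}}F(z_1,\dots,z_j;\eta)=\int\mathbb EF(z_1,\dots,z_j;\eta\cup\{z_1,\dots,z_j\})\,d\mu^{j}.
$$

Fix an interior point $x$ and put $x_n(v)=x+b_n^\tau Av$. A pair $(v,u)$ represents the firm with input $x_n(v)$ and output $\varphi(x_n(v))-b_nu$. Let $\mathcal D_n(\omega;v)$ be the error at $x_n(v)$, divided by $b_n$, of the estimator computed from the firms represented by $\omega$.

**Lemma 1.** *Let $\omega$ be locally finite. Suppose that its locations $v_j$ meet every open orthant around $v$, and that none shares a coordinate with $v$. If $\omega_n\to\omega$ vaguely and $v_n\to v$, then $\mathcal D_n(\omega_n;v_n)$ and $\mathcal D(\omega_n;v_n)$ converge to $\mathcal D(\omega;v)$. The infimum defining $\mathcal D(\omega;v)$ is attained.*

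*Proof.* For FDH, $\mathcal D_n(\omega_n;v_n)$ is the minimum of $\{\varphi(x_n(v_n))-\varphi(x_n(v_j))\}/b_n+u_j$ over $v_j\le v_n$. The first term converges locally uniformly to $\chi(v_j-v)$, and is at least $c\chi(v_j-v_n)$. Only a fixed compact set of points matters, and the result follows.

For DEA, expand $\varphi$ around $x_n(v_n)$. Then $\mathcal D_n(\omega_n;v_n)$ is the minimum of
$$
\sum w_j\{\chi_n(v_j)+u_j\}+b_n^{-1/2}\,\nabla\varphi(x_n(v_n))\cdot A\Big(v_n-\sum w_jv_j\Big)
$$
subject to $A(v_n-\sum w_jv_j)\ge0$. Here $\chi_n\to|\cdot-v|^2$ locally uniformly, and $\chi_n\ge c|\cdot-v_n|^2$. The last term is at least $cb_n^{-1/2}|v_n-\sum w_jv_j|$.

For the upper bound, approximate the infimum for $\omega$ by finitely supported admissible weights whose support has $v$ in the interior of its convex hull. A vanishing perturbation of these weights is admissible for $(\omega_n,v_n)$.

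For the lower bound, regard minimizing weights as probability measures on $\omega_n$. Their integrals of $|v_j|^2+u_j$ are bounded, and their barycentres tend to $v$. They are therefore tight, and every limit is admissible for $(\omega,v)$. Fatou's lemma gives the bound. The same argument proves the assertions about $\mathcal D$. ∎

We record some properties of the limit. Call $\chi(v)+u$ the *cost* of $(v,u)$, and put $\psi(v)=\chi(v)+D(v)$. Then
$$
D_2=\min_w\sum w_j\{\psi(v_j^*)+u_j^*\}.
$$
For FDH and $v\le0$, $\psi(v)$ is the least cost among the points of $\eta$ with $v_j\le v$. For DEA, $\psi$ is the lower convex envelope of the costs. If $2a$ is a subgradient at $0$, then
$$
|v_j|^2+u_j-2a\cdot v_j\ge D\quad\text{for all }j .
$$
Thus the cap $K(a,R)$, with $R=D+|a|^2$, has no point in its interior, and the optimal weights sit on its boundary. By the Mecke formula, there are almost surely exactly $p+1$ boundary points, and $0$ is interior to their simplex. The same description applies to $D_2$ given $\eta$.

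For both estimators, the optimal weights are determined by the locations of the points that carry them, and the $u_j$ have densities. So $D$ has a continuous law, and so does $D_2$ given $\eta$. Finally, for any locations $v_j$ and any weights admissible at $0$,
$$
\sum w_j\psi(v_j)\ge D,\quad\text{with equality if all the }\chi(v_j)\text{ are small enough.}\tag{A.1}
$$

**Lemma 2.** *The process $D_n(v)=(\varphi-\hat\varphi)(x_n(v))/b_n$ converges to $D(v)$ in finite-dimensional distributions. Under (B), jointly with this, any fixed number of bootstrap replicates of $(\varphi-\hat\varphi^*)(x)/b_n$ converge to copies of $D_2$, built from the same $\eta$ and independent $\eta^*$. The limits at two distinct points $x$ are independent.*

*Proof.* Write $X_i=x_n(v_i)$ and $U_i^*=Q_{n,i}^{-1}(\xi_i)$, where the $\xi_i$ are independent uniform variables. Consider the point processes $\{(v_i,\varphi(X_i)U_i/b_n)\}$ and $\{(v_i,\varphi(X_i)U_i^*/b_n)\}$.

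By monotonicity, the convergence in (B) is locally uniform in $u$. On compact sets we may therefore replace $U_i^*$ by $\{\xi_i/\ell(X_i,Z_i)\}^{1/\alpha}$, moving the points by $o_p(1)$. The firms are then i.i.d. Each contributes a point to a given box, in a given process, with probability $\{\mu(\text{box})+o(1)\}/n$. It contributes to two processes with probability $o(1/n)$. Hence all these processes, over the replicates and the distinct centres, converge to independent Poisson processes.

Use a Skorokhod representation. Lemma 1 gives the first assertion. The bootstrap firm $i$ is represented by
$$
\big(v_i,\ \varphi(X_i)U_i^*/b_n+(1-U_i^*)D_n(v_i)\big).
$$
Since $D_n\ge0$, Lemma 1 shows that these configurations converge vaguely to $\{(v_j^*,u_j^*+D(v_j^*))\}$. A further application of Lemma 1 completes the proof. ∎

**Proof of Theorem 2.1.** Suppose that the bootstrap is consistent at $x$ and at $x'\ne x$. Put $q_n=\varepsilon_n^{-\alpha}Q_n[0,\varepsilon_n]$. We have $0<\mathbb P(D\le t)<1$ for all $t>0$. So, for each fixed $t>0$ and at either point, $\mathbb P^*(T_n^*\le t\varepsilon_n)$ converges in probability to a number in $(0,1)$. Below we ignore events whose probability tends to zero.

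*An upper bound on $q_n$.* Work at $x$ and fix a large $L$. Use the box $[-L,L]^p$ with all its corners for DEA. Use $[-L,0]^p$ with its lowest corner for FDH. Let $P$ be the tangent plane of $\varphi$ at $x$ for DEA, and the constant $\varphi(x)$ for FDH. Put $\psi_n(v)=(P-\hat\varphi)(x_n(v))/b_n$.

Let $\mathcal B_n$ be the event that $\psi_n<\psi_n(0)+1$ at the chosen corners. The corresponding event for $\psi$ has positive probability. Indeed, let $t$ be the value of $\chi$ at the doubled corners. It suffices that $\eta$ avoid $K(0,t)$ and have a point of cost below $t+1$ near each doubled corner.

On $\mathcal B_n$, convexity or monotonicity extends the inequality to the whole box. Suppose that each orthant part of the box contains a firm with $U_i^*\le\varepsilon_n$. Then $T_n^*\le C_0\varepsilon_n$, where $C_0=s(x)+\max\varphi$. Each part contains at least $cL^p\varepsilon_n^{-\alpha}$ firms, so
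$$
\mathbb P^*(T_n^*>C_0\varepsilon_n)\le2^p\exp(-cL^pq_n).
$$
Consequently $q_n\le CL^{-p}$ on $\mathcal B_n$, with $C$ independent of $L$.

*A lower bound on $q_n$.* Work at $x'$. Let $\mathcal A_n$ be the event that $D_n<1$ at $0$ and at plus and minus each coordinate vector. Its limiting probability is positive.

For DEA, let $\Lambda$ be a nondecreasing affine function that supports $\hat\varphi$ from above at $x'$. For FDH, let $\Lambda\equiv\hat\varphi(x')$ and consider only firms with $X_i\le x'$. In both cases,
$$
T_n^*\ge\min_i\{\Lambda(X_i)-Y_i^*\}.
$$
For DEA, the subgradients of $\psi_n$ at $0$ are bounded on $\mathcal A_n$. Thus, for both estimators, $(\Lambda-\varphi)(X_i)\ge b_n\{c\chi(v_i)-C\}$ on $\mathcal A_n$.

It follows that $T_n^*\le\varepsilon_n\varphi(x')/2$ requires a firm with $|v_i|\le C$ and $U_i^*\le\varepsilon_n$. This has bootstrap probability at most $Cq_n$. Hence $q_n\ge c$ on $\mathcal A_n$.

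By Lemma 2, $\liminf\mathbb P(\mathcal A_n\cap\mathcal B_n)>0$. For large $L$, the two bounds contradict each other. ∎

**Proof of Theorem 2.2.** Part (i) is contained in Lemma 2.

(ii) Let $V_n=\mathbb P^*(T_n^*\ge T_n)$. Its $l$th moment is the probability that $l$ replicates all satisfy $T_n^*\ge T_n$. By Lemma 2 and the continuity of the conditional law of $D_2$, this tends to $\mathbb EV^l$. Thus $V_n\to V$ in distribution. The same holds with a strict inequality in the definition of $V_n$. The coverage formula follows once $H$ is shown to be continuous.

For FDH,
$$
-\log V=\kappa\int_{v\le0}\{2D-\psi(v)\}_+^\alpha\,dv .
$$
Condition on all costs, and on all locations except the location $v_1$ of the cheapest point. Then $v_1$ has a density. We have $\psi=D$ on the box $[v_1,0]$. Off this box, $\psi>D$ and $\psi$ is determined by the other points. So $V$ is strictly monotone in each coordinate of $v_1$, and has no atom.

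For DEA, let $\mathcal I(\eta)$ be the set of points $z=(v,u)$, with $v\ne0$ and $u<D(v)$, whose addition to $\eta$ leaves $D$ unchanged. Any vertex $z$ of the envelope outside the simplex containing $0$ belongs to $\mathcal I(\eta\setminus z)$. By the Mecke formula, it suffices to show that $V(\eta\cup z)$ is strictly increasing in $u$ on $\mathcal I(\eta)$, for fixed $\eta$ and $v$.

Take $u<u'$, with envelopes $\psi\le\psi'$. Then $\psi<\psi'$ near $v$, and $\psi'(0)=D<2D$. Choose a simplex around $0$ with one vertex near $v$ and the others so close to $0$ that $\sum w_j\psi'(v_j)<2D$. Next choose $u_j>0$ such that
$$
\sum w_j\{\psi(v_j)+u_j\}<2D<\sum w_j\{\psi'(v_j)+u_j\}.
$$
These inequalities hold on an open set of $(p+1)$-tuples. Such a tuple is optimal for $\psi'$ if a bounded region contains no other point. With positive probability, $\eta^*$ therefore contains such an optimal tuple. This proves strict monotonicity.

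(iii) Put $\psi_0=\max(\chi,1)$ and
$$
S_a=\{(v,u):\psi_0(v)+u-2a\cdot v<2\},\qquad m=\inf_a\mu(S_a).
$$
Here $a\in\mathbb R^p$ for DEA, and $a=0$ for FDH. Since $2-\psi_0>1-\chi$ wherever $0<\chi<\infty$, we have $\mu(S_a)>\mu(K(a,1+|a|^2))\ge1$. By Fatou's lemma, $\mu(S_a)$ is lower semicontinuous and tends to infinity with $|a|$. So $m>1$.

If $\alpha=1$, then $\mu(S_a)$ is convex and even in $a$. Also $(2-\psi_0)_+=(2-\chi)_+-(1-\chi)_+$. This gives $m=2^\rho-1$.

Fix $m'<m$. Define $S_a^L$ by replacing $2$ by $2-1/L$ on the right of the inequality in $S_a$, and restricting to $\chi(v)\le L$ and $u\le L$. The same Fatou argument gives $\inf_a\mu(S_a^L)>m'$ for large $L$. These sets are convex and uniformly bounded. For a sufficiently fine fixed grid, each therefore contains a union of grid cubes of measure at least $m'$. There are finitely many such unions.

Condition on $\eta\cap K(0,t)=\emptyset$, an event of probability $e^{-N}$ with $N=t^\rho$. Rescale $(v,u)$ to $(v/t^\tau,u/t)$. Then $\eta^*$ has intensity $N\mu$, the process $\eta$ has intensity $N\mu$ outside $K(0,1)$, and $D\ge1$.

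As $N\to\infty$, the points of $\eta$ become dense outside $K(0,1)$. Hence, with probability tending to one, $\psi\le\psi_0+1/L$ on $\{\chi\le L\}$. To see this, check a slightly stronger bound on a fine finite grid, and use convexity or monotonicity.

On this event, $D_2\ge2D$ implies that $\eta^*$ avoids some $S_a^L$, so $V\le Ce^{-m'N}$. We conclude that $H(Ce^{-m'N})\ge e^{-N}/2$ for large $N$. Let $m'\uparrow m$. ∎

Theorem 2.3 needs two more lemmas. For power-law intensities, the first is a form of the description of volume-weighted cells due to Gusakova *et al.* [8]. The volumes of these cells in high dimension are studied in [9].

**Lemma 3.** *Consider DEA with $p\ge3$, for a Poisson process of intensity $dv\,\nu(du)$. Suppose that $\nu[0,u]=\kappa\,\mathbb E(u-W)_+^\alpha$ for a random variable $W\ge0$, and put $M(t)=\mathbb E(t-W)_+^\rho$. Let $K(a,R)$ be the optimal cap at $0$. Let $a+x_0,\dots,a+x_p$ be the locations of its boundary points, in random order, with weights $w_j$.*

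*Then $M(R)$ has the Gamma$(p+1)$ law. Given $R$, the $x_j$ have joint density proportional to*
$$
\det[(1,x_j)_j]^2\prod_j\nu'(R-|x_j|^2).
$$
*The weights are uniform on the simplex and independent of $(R,(x_j))$. The optimal value is $R-|\sum w_jx_j|^2$. The base law, with density proportional to $\nu'(R-|x|^2)$, has covariance $\sigma_R^2I$, where $\sigma_R^2=M(R)/\{2M'(R)\}$.*

*Proof.* The cap $K(a,R)$ has measure $M(R)$. In the Mecke formula, substitute $u_j=R-|v_j-a|^2$, which has Jacobian $2^p|\det[(1,x_j)_j]|$. The origin lies in the simplex exactly when $a=-\sum w_jx_j$ for probability weights $w$. Passing from $a$ to $w$ gives a second determinant. The joint density is therefore proportional to $e^{-M(R)}$ times the displayed expression.

The base density has total mass $M'(R)$, and integration by parts gives $\sigma_R^2$. Expanding the squared determinant shows that its integral is proportional to $M'(R)^{p+1}\sigma_R^{2p}$, and hence to $M'(R)M(R)^p$. This gives the law of $M(R)$. ∎

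**Lemma 4.** *For each $p$, let $P$ be a rotation-invariant law on $\mathbb R^p$ with $\mathbb E_P|y|^2=p$ and $\mathbb E_P(|y|^2-p)^4\le C$. Let $y_0,\dots,y_p$ have density $\det[(1,y_j)_j]^2/(p+1)!$ with respect to $P^{p+1}$. Let $w$ be independent and uniform on the simplex, and put $S=|\sum w_jy_j|^2$.*

*(i) As $p\to\infty$, $\sqrt p\,(S-2)$ converges in distribution to $\mathcal N(0,12)$ and is bounded in $L^{3/2}$.*

*(ii) If also $|y|^2\le2p$ almost surely, there is a constant $q_0$ such that $\mathbb P(S>q)\le Ce^{-c\sqrt{pq}}$ for $q\ge q_0$.*

*Proof.* We generate the $y_j$ in sequence, as is usual for determinantal processes [10]. By Gram–Schmidt, the conditional density of $y_j$ with respect to $P$ is $|\Pi_j(1,y)|^2/m_j$. Here $\Pi_j$ projects onto the orthogonal complement of the earlier vectors $(1,y_i)$, and has rank $m_j=p+1-j$.

Write the numerator as $\pi_0+2\pi\cdot y+y'\Sigma y$, where $|\pi|\le1$ and $\operatorname{tr}\Sigma^2\le m_j$. For large $p$ we have $\mathbb E_P|y|^4\le p(p+2)$. Rotation invariance then gives $\operatorname{Var}_P(y'\Sigma y)\le2\operatorname{tr}\Sigma^2$. So the conditional density has $P$-variance at most $6/m_j$.

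Let $\mathbb E_j$ denote expectation given the past. Symmetry and the Cauchy–Schwarz inequality give, for unit vectors $e$,
$$
|\mathbb E_jy_j|\le2/m_j,\qquad\mathbb E_j(y_j\cdot e)^2=1+O(m_j^{-1/2}),\qquad\mathbb E_j(y_j\cdot e)^4+\mathbb E_j(|y_j|^2-p)^2\le C .
$$

(i) Write $w_j=t_j/\sum t_i$, with independent standard exponential $t_j$. Put $s_j=p^{-1}\sum_{i\le j}t_iy_i$ and $\bar t=p^{-1}\sum t_i$, so that $S=|s_p|^2/\bar t^{\,2}$. Splitting $s_j$ into a martingale and its drift gives $\mathbb E|s_j|^2\le C$. Next,
$$
p(|s_j|^2-|s_{j-1}|^2)-2=(t_j^2-2)+2(t_jy_j-\mathbb E_jy_j)\cdot s_{j-1}+r_j,\qquad\|r_j\|_2\le C/m_j .
$$
Summing gives $\||s_j|^2-2(j+1)/p\|_2\le Cp^{-1/2}$. In particular, $\mathbb E|s_j|^4\le C$. Hölder's inequality now gives the $L^{3/2}$ bound.

We also obtain $\sqrt p\,(S-2)=p^{-1/2}\sum d_j+o_p(1)$, where
$$
d_j=t_j^2-4t_j+2+2(t_jy_j-\mathbb E_jy_j)\cdot s_{j-1}.
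$$
These martingale differences are bounded in $L^4$. Their conditional variances are
$$
4+8|s_{j-1}|^2+O(m_j^{-1/2})(1+|s_{j-1}|^2),
$$
and the average of these tends to $12$ in probability. The martingale central limit theorem applies.

(ii) Under $P^{p+1}$ and given $w$, we have $\mathbb E\exp(\xi\cdot\sum w_jy_j)\le\exp(|w|^2|\xi|^2)$. Integrating over a Gaussian $\xi$ gives $\mathbb E\exp\{S/(8|w|^2)\}\le2^{p/2}$. Thus $S>16p|w|^2$ has probability at most $e^{-p}$ under $P^{p+1}$.

The joint density of the $y_j$ has second moment at most $\prod(1+6/m_j)\le Cp^6$. So the same event has actual probability at most $Ce^{-cp}$. Also, $\sum t_j\ge p/2$ except with probability $Ce^{-cp}$. Outside these events, $S\le64|t|^2/p$.

A $1$-Lipschitz function of independent standard exponential variables exceeds its mean by $r$ with probability at most $Ce^{-cr}$ [15]. Apply this to $|t|$, and note that $S\le2p$ always. ∎

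**Proof of Theorem 2.3.** We use two elementary facts. First,
$$
\mu\{\chi(v)\le r,\ u\le t\}=\binom{\rho}{\alpha}r^{\tau p}t^\alpha,\tag{A.2}
$$
and the coefficient grows polynomially in $p$. Second, the restrictions of $\eta$ to sets $K_1,\dots,K_N$ can be coupled with independent Poisson processes on these sets, with failure probability at most
$$
2\sum_{i<j}\mu(K_i\cap K_j).\tag{A.3}
$$
To do so, resample each set on its overlap with the earlier ones.

(i) Fix $\epsilon\in(0,1)$ and put $t=\epsilon^{1/\rho}$. Let $\mathcal J$ consist of the points of $\eta^*$ with cost $k_j\in[t,t(1+p^{-1/2})]$. Then $\mathbb E|\mathcal J|\le e^{C\sqrt p}$.

By (A.2), the expected number of pairs in $\mathcal J$ with $|v_i^*-v_j^*|_1\le t/4$ is at most $e^{C\sqrt p}2^p4^{-p}$. For all other pairs, the inclusion
$$
K(v,t)\cap K(v',t)\subset K(v\wedge v',\,t-|v-v'|_1/2)
$$
bounds the measure of the overlap by $(7/8)^\rho$. By (A.3), we may treat the restrictions of $\eta$ to the caps $K(v_j^*,t)$ as independent, at a cost $o(1)$ in probability.

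The number of $j\in\mathcal J$ for which $K(v_j^*,2t-k_j)$ is occupied is then Poisson. Its mean is at least
$$
\tfrac12\epsilon^2\rho\int_0^{p^{-1/2}}(1-r)^\rho(1+r)^{\rho-1}\,dr\ge c\epsilon^2\sqrt p .
$$
One occupied cap gives $D_2\le2t$. Hence $\mathbb EV\le\mathbb P(D\le t)+o(1)\le\epsilon+o(1)$. So $V\to0$ in probability, which proves (i).

(ii) *Step 1: the first envelope.* Apply Lemma 3 with $W=0$ and $y_j=x_j/\sigma_R$. Under the base law, $|y|^2/(2\rho)$ is Beta$(p/2,\alpha)$. Both parts of Lemma 4 therefore apply, and
$$
D=G^{1/\rho}\{1-S/(2\rho)\},
$$
where $G$ is Gamma$(p+1)$ and independent of $S$.

Put $b=(p/e)^{1/\rho}$ and $\zeta=\rho(D/b-1)$. The event $\mathcal G=\{1/e\le G/p\le e,\ S\le q_0\}$ fails with probability at most $Ce^{-c\sqrt p}$. On $\mathcal G$, the variable $\zeta$ is bounded and
$$
\zeta=\log(G/p)-(S-2)/2+O(1/p).
$$
So $\sqrt p\,\zeta\to\mathcal N(0,4)$, and $\sqrt p\,\zeta\mathbf 1_{\mathcal G}$ is bounded in $L^{3/2}$. Consequently
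$$
\mathbb E[\zeta;\mathcal G]=o(p^{-1/2}),\qquad\mathbb E[\zeta^2;\mathcal G]=o(p^{-1/2}).\tag{A.4}
$$
Writing $\zeta^-$ for the negative part, we also claim that
$$
\mathbb E\big[(1+\zeta^4)\{1+(2+\zeta^-)/\rho\}^\rho;\ \mathcal G^c\big]=o(1/p).\tag{A.5}
$$
On $\{\zeta\ge-q_0\}$, this follows from $\zeta\le eG/p$ and the Cauchy–Schwarz inequality. Split the remaining range into the events $\{z\le\zeta^-<z+1\}$, and fix a small $c_0>0$.

- Let $z\le c_0p$. Since $\zeta\ge-S/2$ when $G\ge p/e$, the event has probability at most $Ce^{-c\sqrt{pz}}$. The $\rho$th power in (A.5) is at most $e^{z+3}$.
- Let $c_0p<z\le\rho$. Since $D$ is at least the smallest cost, $\mathbb P(D\le t)\le t^\rho$. So the event has probability at most $pe^{-z}$. The $\rho$th power is at most $e^{z-cp}$.

Summing over $z$ proves (A.5).

*Step 2: independent errors.* Let $\bar D_2$ be defined like $D_2$, with the $D(v_j^*)$ replaced by independent copies of $D$. Lemma 3 applies with $W=D$. At $R=b(2+r/\rho)$, we have $R-D=b\{1+(r-\zeta)/\rho\}$. By (A.4) and (A.5), uniformly for $|r|\le2$,
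$$
M(R)=pe^{r-1}\{1+o(p^{-1/2})\},\qquad M'(R)=(\rho/b)\,pe^{r-1}\{1+o(p^{-1/2})\}.
$$

Under the base law, $|x|^2$ is the product of $R-D'$ and an independent Beta$(p/2,\alpha)$ variable. Here $D'$ has the law of $D$ weighted by $(R-D)_+^{\rho-1}$. By (A.5), $\||x|^2/b-1\|_4\le C/p$. Thus Lemma 4(i) applies conditionally on $R$, uniformly for $|r|\le2$.

Write $G'=M(R)$, and let $S'$ be the corresponding squared norm. We obtain
$$
\rho(\bar D_2/b-2)=\log(G'/p)-(S'-2)/2+o_p(p^{-1/2}).\tag{A.6}
$$
Multiplied by $\sqrt p$, this converges to $\mathcal N(0,4)$.

*Step 3: coupling.* Take $l$ independent copies of $\eta^*$, and fix a small $\epsilon>0$. Let $\mathcal J$ be the set of their points in $K(0,b(1+\epsilon))$. Then $\mathbb E|\mathcal J|\le lp(1+\epsilon)^\rho$. Call the origin and the locations of these points the *centres*.

By (A.2), with probability tending to one, all squared distances between centres exceed $b/2$. Since
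$$
K(v,t)\cap K(v',t)\subset K\big((v+v')/2,\ t-|v-v'|^2/4\big),
$$
the caps $K(v,17b/16)$ at the centres then overlap pairwise in measure at most $p(15/16)^\rho$. We also have
$$
K(a,R)\subset K\big(0,(\sqrt R+|a|)^2\big).\tag{A.7}
$$
For the first envelope, $R=G^{1/\rho}$ and $|a|^2=RS/(2\rho)$. By Lemma 4(ii), $D(v)$ therefore equals the value computed from $\eta\cap K(v,17b/16)$, except with probability $Ce^{-cp}$. If $\epsilon$ is small enough, (A.3) now couples the values of $D(\cdot)$ at all centres with independent copies of $D$, with probability tending to one.

It remains to exclude the other points. Put $t_0=b(2+\epsilon^2/2)$. In either model, the expected number of points outside $\mathcal J$ whose cost, after adding the error, is at most $t_0$ is bounded by
$$
l\int_{b(1+\epsilon)}^{t_0}(t_0-t)^\rho\,d(t^\rho)\le Cp^3\{(1+\epsilon)(1-\epsilon+\epsilon^2/2)\}^\rho\longrightarrow0 .
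$$
So the two models have the same points in $K(0,t_0)$, with probability tending to one.

In the model of Step 2, $R/b\to2$ and $|a|^2/b\to0$ in probability. By (A.7), its optimal cap lies in $K(0,t_0)$ with probability tending to one. That cap is then optimal in both models.

*Step 4: conclusion.* By Step 3, the joint law of $D$ and $l$ replicates of $D_2$ is within $o(1)$, in total variation, of that of $D$ and $l$ copies of $\bar D_2$, all independent. The event $D_2\ge2D$ is the event $\rho(D_2/b-2)\ge2\zeta$. With independent standard normal $N_j$, Step 1 and (A.6) give
$$
\mathbb EV^l\longrightarrow\mathbb P(N_j\ge2N_0,\ 1\le j\le l)=\mathbb E\{1-\Phi(2N_0)\}^l .
$$
Hence $V\to1-\Phi(2N_0)$ in distribution, and the coverage tends to $\mathbb P(|2N_0|\le z)$. ∎

**Proof of Theorem 2.4.** (i) We have $D\le Ct$ unless one of at most $2^p$ boxes of measure $ct^\rho$ is empty. So $\mathbb ED<\infty$. By (A.1), $D_2>D$, and thus $\lambda>0$.

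Let $w$ be the optimal weights for $\mathcal D(\eta^*;0)$. They are independent of $\eta$, and
$$
D_2\le\Xi:=\sum w_j\{\psi(v_j^*)+u_j^*\}=\mathcal D(\eta^*;0)+\sum w_jD(v_j^*).
$$
By stationarity, $\mathbb E\Xi=2\mathbb ED$. It remains to prove that $\mathbb P(D_2<\Xi)>0$.

Given $\eta$, choose $r>0$ so that equality holds in (A.1) when all $\chi(v_j)\le5r$. With positive probability, $\eta^*$ has all of the following:

- points carrying admissible weights in $\{4r<\chi<5r,\ u<r/2\}$;
- points carrying admissible weights in $\{u>r,\ \chi+u<2r\}$;
- no point in $\{\chi\le4r,\ u\le r\}$.

The first property gives $D_2<D+r/2$. By the second, $w$ puts mass less than $1/2$ on $\{\chi>4r\}$. The third then gives $\sum w_ju_j^*>r/2$, so $\Xi>D+r/2$ by (A.1).

(ii) Let $\Delta_i=(\varphi-\hat\varphi^*)(X_i)/\varepsilon_n$. After a random relabelling, we may assume that the firms are exchangeable.

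We first prove a moment bound. Let $r_k$ be the distance from $X_1$ to the nearer face of $\mathcal X$ in coordinate $k$, and put $\pi(X_1)=\prod r_k$. For $t\in[\varepsilon_n,1]$, split the box $X_1+\prod[-t^\tau r_k,t^\tau r_k]$ into $4^p$ equal parts.

Suppose that every part contains a firm $i\ge2$ with $U_i\le t$, and one with $\xi_i\le ct^\alpha$. On $\Omega_n$, the latter has $U_i^*\le t$. The corner parts give $\varphi-\hat\varphi\le Ct$ throughout the central parts. The central parts then give $(\varphi-\hat\varphi^*)(X_1)\le Ct$.

The supposition fails with probability at most $C\exp\{-cnt^\rho\pi(X_1)\}$, and all errors are bounded. Therefore, for $1<q<\rho$,
$$
\mathbb E[\Delta_1^q\mathbf 1_{\Omega_n}\mid X_1,Z_1,U_1]\le C\pi(X_1)^{-q/\rho}.\tag{A.8}
$$
The right side is integrable. The same bound holds, without $\Omega_n$, for the normalized error at $X_1$ of the estimator $\hat\varphi_{-1}$ that omits firm 1.

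Now condition on firms 1 and 2. Every subsequence has a further subsequence along which (B) holds conditionally, for almost all values of these firms. Their own rescaled points escape to infinity. Lemma 2 then gives
$$
(\Delta_1,\Delta_2)\xrightarrow{d}\big(s(X_1)D_2,\ s(X_2)D_2'\big),
$$
where $D_2'$ is an independent copy of $D_2$.

For bounded $g$ and fixed $L$, the first two moments show that $n^{-1}\sum g_i\min(\Delta_i,L)$ converges in $L^2$ to $\mathbb E[g_1\min(s(X_1)D_2,L)]$. By (A.8), both truncations can be removed. So $n^{-1}\sum g_i\Delta_i\to(1+\lambda)B_g$ in $L^1$ on $\Omega_n$, and this convergence is preserved by $\mathbb E^*$.

The same argument for $\hat\varphi$ gives the first limit, without using (B). The second follows from $\varphi-\tilde\varphi=2(\varphi-\hat\varphi)-\mathbb E^*(\varphi-\hat\varphi^*)$. ∎

**Proof of Corollary 2.1.** The model is an exponential family with sufficient statistic $(\delta Z,\delta^2)$. The likelihood equations equate its average with $n^{-1}\sum\mathbb E_{\theta,\sigma}[(\delta Z,\delta^2)\mid Z=Z_i]$. This map converges locally uniformly, together with its derivatives. The limiting Jacobian $J$ is nonsingular because $\mathbb EZZ'$ is. The log-likelihood is strictly concave in the natural parameter, so the local root is its maximizer.

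The score $\hat\varphi(X_1)/Y_1$ is at most $\delta_1$, and converges in probability to $\delta_1>1$. The first fit is therefore consistent. Since $Z$ is bounded, the fitted laws satisfy (B).

Write $\tilde\delta_i=\delta_i(1-e_i)$, where $e_i=(\varphi-\tilde\varphi)(X_i)/\varphi(X_i)\in[-1,1]$. Using the $\tilde\delta_i$ changes the average sufficient statistic by
$$
-n^{-1}\sum(\delta_iZ_i,2\delta_i^2)e_i+\Big(0,\ n^{-1}\sum\delta_i^2e_i^2\Big).
$$
The last term is $O_p(\varepsilon_n^2)$, by (A.8) with $q=2<\rho$. The sampling error of the true statistic is $O_p(n^{-1/2})=o_p(\varepsilon_n)$. Theorem 2.4 and the inverse function theorem give the stated limit. It is nonzero because the last coordinate of the expectation is positive. The endpoints of the intervals are within $O_p(n^{-1/2})$ of the estimates, which gives the assertion about coverage.

For the last claim, centre $Z^{(1)}$, which does not change the slope estimate. At slope zero, $\delta$ is independent of $(X,Z)$. The only nonzero entry in the row of $J$ for $\delta Z^{(1)}$ is the one for the slope. The limit for the slope is thus a nonzero multiple of $\operatorname{Cov}\{Z^{(1)},s(X)/\varphi(X)\}$. ∎

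**Proof of Corollary 2.2.** For known $\beta$, use Theorem 2.2(i) and (ii). The laws of $\eta$ and $\eta^*$ depend continuously on $\beta$. By Lemma 1, so do the moments of $V$. Since $H$ is continuous, it depends continuously on $\beta$ in the supremum norm.

The estimated levels therefore satisfy $H(\hat\gamma_1)\to\gamma/2$ and $H(\hat\gamma_2)\to1-\gamma/2$ in probability. The result follows because $H(V_n)$ is asymptotically uniform. ∎

**Proof for Examples 2.1 and 2.2.** Let $F_n$ be the empirical distribution function of the $U_i$. The variable $e=1-\hat\varphi_{-1}(X_1)/\varphi(X_1)$ is independent of $U_1$, and $\mathbb Ee=O(\varepsilon_n)$ by the bound following (A.8). Since $U_1-e\le\hat U_1\le U_1$,
$$
\hat F\ge F_n,\qquad\mathbb E\hat F(u)\le\mathbb EF(u+e).\tag{A.9}
$$

In Example 2.1, (A.9) shows that $\mathbb E|\hat F(h_nt)/h_n-\ell t|$ tends to zero and is at most $C(1+t)$. After integration by parts, the density of $Q_n$ at $u<1$ is
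$$
-\int_0^\infty\{\Phi''(t-u/h_n)+\Phi''(t+u/h_n)\}\,\frac{\hat F(h_nt)}{h_n}\,dt .
$$
It converges in probability to $\ell$, uniformly for $u\le C\varepsilon_n$. This is the first part of (B).

For the second part, note that $Q_n[0,u]\ge cuF_n(h_n)/h_n$ for $u\le h_n$, and $Q_n[0,u]\ge cF_n(u)$ for $u\ge h_n$. Since $nh_n\to\infty$, Chebyshev's inequality on a dyadic grid gives $F_n(u)\ge cu$ on $[h_n,1]$, with probability tending to one.

In Example 2.2, use (A.9) together with $\mathbb P(e>\sqrt{\varepsilon_n})=O(\sqrt{\varepsilon_n})$. This gives $\hat F(u)=\ell u^\alpha\{1+o_p(1/\log n)\}$ at $u=u_n$ and $u=2u_n$. Hence $\hat\alpha-\alpha=o_p(1/\log n)$. It follows that $Q_n[0,u]=\min[1,\ell u^\alpha\{1+o_p(1)\}]$ uniformly on $[1/n,1)$, which implies (B). ∎
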